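# Sharp resolvent bounds for repulsive potentials in dimension two and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larraín-Hubach, Li, Shapiro and Tiller proved weighted resolvent bounds for $-h^2\Delta+V$ with a mildly singular repulsive potential in dimension $n\ge3$. They left open dimension two and stronger singularities. We settle both problems, in the endpoint Agmon–Hörmander spaces and with the optimal dependence on the parameters. At low energy we reach the endpoint weights for $n\ge3$ and obtain matching upper and lower bounds for $n=2$. We also extend their wave decay theorem to dimension two, to arbitrary singularities and to more slowly decaying potentials.

## 1. Introduction

### Setting

Throughout, $n\ge2$, $r=|x|$, $B_\ell=\{r<\ell\}$ and $\langle x\rangle=(1+r^2)^{1/2}$. A prime on a function of $x$ denotes $\partial_r$. We write $\|\cdot\|$ for the $L^2$ norm and the $L^2$ operator norm.

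For $0<c\le1$ and $M\ge0$, let $\mathcal V(c,M)$ be the set of Borel functions $V:\mathbb R^n\setminus\{0\}\to[-M,+\infty]$ such that

$$V\ \text{ and }\ (1+r)^cV\ \text{ are nonincreasing along every ray from the origin.}\tag{R}$$

For finite $V$, up to changes on a null set, (R) is the repulsivity condition $dV\le-c(1+r)^{-1}V^+dr$ of [LLST]. (If their constant exceeds $1$, take $c=1$.) We assume no upper bound, local integrability or angular regularity.

Let $P=-h^2\Delta+V$ be the self-adjoint operator of the closed form $\int h^2|\nabla u|^2+V|u|^2$ on
$$\mathcal Q=\Big\{u\in H^1:\int V^+|u|^2<\infty\Big\}.$$
It acts in the $L^2$ closure $\overline{\mathcal Q}$, and we extend its resolvent by zero on $\overline{\mathcal Q}^{\perp}$. For the potentials of [LLST], this is their operator with domain $H^2$. The value $+\infty$ allows star-shaped Dirichlet obstacles, bounded or not.

With $A_0=B_1$ and $A_j=B_{2^j}\setminus B_{2^{j-1}}$, the Agmon–Hörmander norms are
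$$\|f\|_{\mathcal B}=\sum_{j\ge0}2^{j/2}\|f\|_{L^2(A_j)},\qquad \|u\|_*^2=\sup_{\ell\ge1}\frac1\ell\int_{B_\ell}|u|^2 .$$
They satisfy $\int|fu|\le\|f\|_{\mathcal B}\|u\|_*$. For $s>1/2$ and $0<\kappa\le1$ we have $\sum_j2^j\langle\kappa2^j\rangle^{-2s}\le C_s/\kappa$, and hence
$$\|f\|_{\mathcal B}\le C_s\kappa^{-1/2}\|\langle\kappa x\rangle^sf\|,\qquad \|\langle\kappa x\rangle^{-s}u\|\le C_s\kappa^{-1/2}\|u\|_*.\tag{1.1}$$

### Previous results

The paper [LLST] extends a half-line result of Christiansen and Datchev [CD1]. It assumes $n\ge3$, condition (R), boundedness of $V$ on $r\ge1$, and $V=O(r^{-p})$ at the origin, with $p<3/2$ if $n=3$ and $p<2$ if $n\ge4$. For $s>1/2$ it bounds $\|\langle x\rangle^{-s}(P-z)^{-1}\langle x\rangle^{-s}\|$ by $O(1/h)$ at positive energies, and by $C/(h|z|^{1/2})$ if $V\ge0$. For $V\ge0$ it also proves
$$\|\langle x\rangle^{-s_1}(P-z)^{-1}\langle x\rangle^{-s_2}\|\le Ch^{-2}\tag{1.2}$$
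when $s_1,s_2>1/2$ and $s_1+s_2>2$. The authors state that dimension two is open. They also ask for more singular potentials, both in these bounds and in their application to waves.

Related results are known under other hypotheses.

- Endpoint estimates by multipliers go back to Perthame and Vega [PV]; see also [BRV], and [F, CDL] for $n\ge3$. The closest work is [BRVV], which treats long-range repulsive potentials for $n\ge2$. As I recall it, its hypothesis is of the scale-invariant type $rV'+\gamma V\le0$, up to small errors. That inequality is stronger than (R) and forces a nonzero $V\ge0$ to be unbounded at the origin.
- Bouclet and Mizutani [BM] prove uniform bounds for critically singular potentials, with weights $|x|^{-1}$ for $n\ge3$ and potential-dependent weights for $n=2$. They need conditions on $(rV)'$ or on $(r\partial_r)^2V$.
- In the plane, Obovu [O] proves bounds exponential in $1/h$ without repulsivity. Christiansen and Datchev [CD2] give low-energy expansions for a fixed compactly supported perturbation.

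### New results

**Theorem 1.** Let $n\ge2$, $V\in\mathcal V(c,M)$ and $h>0$. The constant $C_n$ below depends only on $n$.

**(a)** If $z\notin\mathbb R$ and $E=\operatorname{Re}z>0$, then
$$\|(P-z)^{-1}f\|_*\le C_n\frac{(|z|+M)^{1/2}}{c\,h\,E}\,\|f\|_{\mathcal B}.$$

**(b)** If $M=0$, then for all $z\notin[0,\infty)$,
$$\|(P-z)^{-1}f\|_*\le \frac{C_n}{c\,h\,|z|^{1/2}}\,\|f\|_{\mathcal B}.$$

**(c)** These bounds are optimal. Given $c$, $M$ and $E_0>0$, there is a bounded $V\in\mathcal V(c,M)$ such that, for every small $h$ and some $E=E(h)\in[E_0/2,E_0]$,
$$\liminf_{\varepsilon\downarrow0}\|\mathbf 1_{B_1}(P-E-i\varepsilon)^{-1}\mathbf 1_{B_1}\|\ge\frac{(E+M)^{1/2}}{12\,c\,h\,E}.$$

By (1.1), parts (a) and (b) imply the corresponding weighted bounds of [LLST], now for all $n\ge2$ and all singularities.

**Theorem 2.** Let $V\in\mathcal V(c,0)$, $h>0$ and $z\notin[0,\infty)$. The constants below depend only on $n$, $c$ and the weight exponents.

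**(a)** If $n\ge3$, then (1.2) holds whenever $s_1,s_2>1/2$ and $s_1+s_2\ge2$.

**(b)** Let $n=2$ and $s>1$, and define
$$\Lambda=\inf\Big\{T\ge1:\ T\int_{e^{-T}<r<e^{T}}(V+|z|)\,dx\ge h^2\Big\}.$$
Then
$$\|\langle x\rangle^{-s}(P-z)^{-1}\langle x\rangle^{-s}\|\le Ch^{-2}\Lambda.\tag{1.3}$$
Conversely, for $z<0$,
$$\Lambda\le C\big(1+h^2\|\langle x\rangle^{-s}(P-z)^{-1}\langle x\rangle^{-s}\|\big).$$
The bound (1.3) fails for $s=1$.

The exponent range in (a) is exactly the one that [LLST] shows to be necessary for $n=3$, $V=0$.

In (b) we always have $\Lambda\le\max\{1,\log(h|z|^{-1/2})\}$. If $V$ is not a.e. zero, then $\Lambda\le C_V(1+h^2)$ uniformly in $z$. If $V=0$, then $\Lambda\to\infty$ as $z\to0$. So **in the plane, (1.2) holds with $s_1,s_2>1$ and $0<h\le1$ if and only if $V$ is not a.e. zero.**

For the last result take $h=1$. Let $u$ solve $u_{tt}+Pu=0$ with $u(0)\in\mathcal Q$ and $u_t(0)\in\overline{\mathcal Q}$, and put
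$$\mathcal E_\sigma(t)=\int\langle x\rangle^{2\sigma}\big(|u_t|^2+|\nabla u|^2+(1+V)|u|^2\big)\,dx.$$

**Theorem 3.** Let $n\ge2$ and $V\in\mathcal V(c,0)$, with $V$ not a.e. zero if $n=2$. Suppose that on some region $r\ge r_0\ge1$, either

1. $r^2V$ is bounded, or
2. $r^bV$ is nonincreasing along rays for some $b>1$.

Then for each $s>3/2$ there is $C=C(n,s,V)$ such that
$$\mathcal E_{-s}(t)\le C\langle t\rangle^{-2}\mathcal E_s(0).$$

Following Vodev [V], the paper [LLST] obtains this rate for $n\ge3$ and compactly supported data. It requires $V=O(1/r)$ at the origin, $V=O(r^{-\delta})$ at infinity with $\delta>(n+5)/4$, and $s>(n+3)/4$, with slightly more for $n=8$. Theorem 3 weakens each of these hypotheses. For example, it covers $V=g(x/r)r^{-b}$ for any $b>1$ and any Borel $g\ge0$ that is not a.e. zero. Faster rates are known in some settings with bounded, rapidly decaying potentials [LSV].

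### Method

We use Morawetz multipliers as in [PV], from which I also recall the idea of discarding radii below the wavelength in the plane. For $n=2$ the Morawetz identity has an error of the wrong sign, of size $h^2r^{-3}|u|^2$, while (R) gains only $cE(1+r)^{-1}|u|^2$. We use only multipliers that are exact dilations inside the radius where the gain overtakes the error. For small $h$ that radius has order $h^{2/3}$, far above the wavelength. A cutoff that is subharmonic on the inner ball lets us absorb the error before estimating $u$ there.

At low energy we compare the resolvent at $z$ with the resolvent at $-|z|$. The quantity $\Lambda$ is an analogue, in the variable $\log r$, of Otelbaev's averaging function from Sturm–Liouville theory.

## 2. Reductions

Replacing $(V,z,M)$ by $h^{-2}(V,z,M)$ leaves $c$ unchanged. So, except in the proof of Theorem 1(c), we take $h=1$ and write
$$H=-\Delta+V,\qquad R_z=(H-z)^{-1}.$$

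Call $V\in\mathcal V(c,M)$ *regular* if it is bounded and locally Lipschitz on each ray, with $rV'$ bounded. Then, almost everywhere,
$$V'\le0,\qquad cV\le(1+r)|V'|.\tag{2.1}$$

**Lemma 4.** Every $V\in\mathcal V(c,M)$ is the a.e. limit of an increasing sequence of regular $V_j\in\mathcal V(c,M)$. The resolvents converge strongly to $R_z$ for $z\notin[-M,\infty)$. Hypothesis 1 of Theorem 3, or hypothesis 2 with $b\le2$, passes to $V_j$ with the same constants.

*Proof.* Put
$$U_j=\min(V,je^{-2r}),\qquad V_j(x)=\int_0^1U_j(e^{t/j}x)\,dt.$$
Condition (R) is preserved by minima and averages. It is also preserved by $V\mapsto V(\tau\,\cdot)$ for $\tau\ge1$. Indeed, for nonincreasing $V$ it says that $(1+r)^cV^+$ is nonincreasing, and $(1+r)/(1+\tau r)$ is nonincreasing. Thus $V_j\in\mathcal V(c,M)$. It is regular because
$$rV_j'(x)=j\big(U_j(e^{1/j}x)-U_j(x)\big)\quad\text{a.e.}$$

The sequence $V_j$ increases to the right limit of $V$ along rays, which equals $V$ a.e. The monotone convergence theorem for forms [S] states that an increasing sequence of closed semibounded forms converges in the strong resolvent sense to its supremum, with the limiting resolvent extended by zero as above. This gives the convergence.

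The last assertion holds because $V_j\le V$ and $r^be^{-2r}$ is nonincreasing for $r\ge1$. ∎

We also use the inequality
$$\int_{B_\ell}|\phi|^2\le2\ell\,\|\phi\|\,\|\nabla\phi\|,\qquad \phi\in H^1,\ \ell>0.\tag{2.2}$$
It follows by applying $\sup|g|^2\le\int_{\mathbb R}|g|\,|dg/dx_1|$ in the variable $x_1$.

## 3. Proof of Theorem 1

In this section implicit constants depend only on $n$. Fix a smooth $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and $0$ on $[3,\infty)$.

**Proposition 5.** There is $\delta=\delta(n)\in(0,1)$ with the following property. Let $V\in\mathcal V(c,M)$ be regular, and let $z=E+i\varepsilon$ with $E>0$, $\varepsilon\ne0$. Define positive numbers $\mu,K,\rho$ by
$$\mu^2=cE,\qquad K^2=2|z|+M,\qquad \frac{1+\rho}{\rho^3}=\delta\mu^2 .$$
Then $u=R_zf$ satisfies
$$\mu^2\|u\|_*^2+\sup_{\ell\ge\rho}\frac1\ell\int_{B_\ell}|\nabla u|^2\lesssim\frac{K^2}{\mu^2}\|f\|_{\mathcal B}^2 .$$

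*Proof.* Fix a smooth function $w$ on $[0,\infty)$ with $w(t)=t$ for $t\le1$, $0\le w'\le1$, and $w$ constant for $t\ge2$. Thus $w(t)\le\min(t,2)$. Put $w_\ell=w(r/\ell)$ and
$$F=\|f\|_{\mathcal B},\qquad X=\|u\|_*,\qquad Y^2=\sup_{\ell\ge\rho}\frac1\ell\int_{B_\ell}|\nabla u|^2,\qquad Z^2=\int w_\rho|V'||u|^2,$$
$$W^2=\sup_{\ell\ge\rho}\frac1{1+\ell}\int_{\rho\le r\le2\ell}|u|^2,\qquad J=\int_{r\ge\rho}\frac{|u|^2}{r^3}.$$
These are finite because $u\in H^2$ and $rV'$ is bounded. Until we fix $\delta$, all constants are independent of $\delta\in(0,1)$.

The definition of $\rho$ gives $1/\rho\le\mu\le K$ and
$$J\le\sum_{j\ge0}\frac{1+2^j\rho}{(2^j\rho)^3}\,W^2\le2\delta\mu^2W^2.\tag{3.1}$$
Pairing $(H-z)u=f$ with $u$ gives $|\varepsilon|\|u\|^2\le FX$ and $\|\nabla u\|^2\le(E+M)\|u\|^2+FX$. Hence
$$|\varepsilon|\,\|u\|\,\|\nabla u\|\le KFX.\tag{3.2}$$

*Step 1: the Morawetz identity.* For $\ell\ge\rho$ let $a=w_\ell\,x/r$ and $Au=2a\cdot\nabla u+(\operatorname{div}a)u$. Pair the equation with $Au$ and take real parts:
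$$2\int (Da\,\nabla u)\cdot\nabla\bar u+\int w_\ell|V'||u|^2=\frac12\int(\Delta\operatorname{div}a)|u|^2+\operatorname{Re}\int f\,\overline{Au}+2\operatorname{Re}\Big(i\varepsilon\int u\,a\cdot\nabla\bar u\Big).$$
For $u\in C_c^\infty$ this is integration by parts, and it extends to $H^2$ by density.

The symmetric matrix $Da$ has eigenvalues $w_\ell'$ and $w_\ell/r$. They lie in $[0,1/\ell]$ and equal $1/\ell$ on $B_\ell$. Thus $|\operatorname{div}a|\le nK$. Since $\operatorname{div}a$ is constant on $B_\ell$ and a multiple of $1/r$ outside $B_{2\ell}$,
$$|\Delta\operatorname{div}a|\lesssim r^{-3}\mathbf 1_{r\ge\ell}.$$

Also $\|w_\ell\nabla u\|_*\le\|w_\rho\nabla u\|_*\le2Y$. For balls of radius $S\ge\rho$ this follows from $w\le2$. For $S<\rho$ it follows from
$$S^{-1}\int_{B_S}w_\rho^2|\nabla u|^2\le S\rho^{-2}\int_{B_\rho}|\nabla u|^2\le Y^2.$$
Both terms on the left of the identity are nonnegative. Using (3.2) and taking the supremum over $\ell\ge\rho$, we get
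$$Y^2+Z^2\lesssim J+FY+KFX.\tag{3.3}$$

*Step 2: the solution outside $B_\rho$.* For real $\chi\in C_c^\infty$, pairing the equation with $\chi u$ gives
$$E\int\chi|u|^2=\int\chi|\nabla u|^2+\int\chi V|u|^2-\frac12\int(\Delta\chi)|u|^2-\operatorname{Re}\int\chi f\bar u.\tag{3.4}$$
Take $\chi=w_\rho^2\,\zeta(r/\ell)$ with $\ell\ge\rho$. Then $\chi\ge1$ on $\{\rho\le r\le2\ell\}$, and $0\le\chi\le2w_\rho\mathbf 1_{B_{3\ell}}$. On $B_\rho$ we have $\chi=r^2/\rho^2$, which is subharmonic. Therefore
$$-\Delta\chi\lesssim r^{-2}\mathbf 1_{\rho\le r\le3\ell}\lesssim\ell\, r^{-3}\mathbf 1_{r\ge\rho}.$$
Using (2.1) for the potential term,
$$E\int_{\rho\le r\le2\ell}|u|^2\lesssim\ell Y^2+\frac{1+\ell}{c}Z^2+\ell J+FX.$$
Multiply by $c/(1+\ell)$ and use $c\le1$ and $(1+\ell)^{-1}\le K$. This gives
$$\mu^2W^2\lesssim Y^2+Z^2+J+KFX.$$
Together with (3.1) and (3.3),
$$\mu^2W^2+Y^2\le C_n\big(\delta\mu^2W^2+FY+KFX\big).$$
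Now fix $\delta\in(0,1)$ with $C_n\delta\le1/2$. Then
$$\mu^2W^2+Y^2\lesssim FY+KFX.\tag{3.5}$$

*Step 3: the solution inside $B_\rho$.* Let $\phi=\zeta(2r/\rho)u$. It equals $u$ on $B_\rho$ and is supported in $B_{2\rho}$. Poincaré's inequality gives $\|\phi\|\lesssim\rho\|\nabla\phi\|$, and
$$\|\nabla\phi\|^2\lesssim\rho Y^2+\rho^{-2}(1+\rho)W^2.$$
By (2.2), for $S\ge1$,
$$\frac1S\int_{B_{\min(S,\rho)}}|u|^2\lesssim\min(1,\rho)\,\rho\,\|\nabla\phi\|^2\lesssim\frac{\rho^3}{1+\rho}Y^2+W^2=\frac{Y^2}{\delta\mu^2}+W^2.$$
If also $S>\rho$, then $S^{-1}\int_{\rho\le r\le S}|u|^2\le2W^2$. Hence $\mu^2X^2\lesssim Y^2+\mu^2W^2$.

By (3.5), the quantity $N^2=\mu^2X^2+Y^2$ satisfies $N^2\lesssim(K/\mu)FN$. This proves the proposition. ∎

**Proof of (a).** For regular $V$, Proposition 5 gives $\|u\|_*\lesssim K(cE)^{-1}\|f\|_{\mathcal B}$. Since $\|\cdot\|_*\le\|\cdot\|$, Lemma 4 extends this to every $V\in\mathcal V(c,M)$.

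**Proof of (b).** If $|\operatorname{Im}z|\le\operatorname{Re}z$, use (a). Otherwise $z$ makes an angle of at least $\pi/4$ with the positive axis. The identity
$$\int(|\nabla u|^2+V|u|^2)-z\|u\|^2=\langle f,u\rangle$$
then gives $\|\nabla u\|^2+|z|\|u\|^2\lesssim\|f\|_{\mathcal B}\|u\|_*$. By (2.2), the left side is at least $|z|^{1/2}\|u\|_*^2$.

**Proof of (c).** Let $V=E_0(1+r)^{-c}$ for $r<1$ and $V=-M$ for $r\ge1$. Let $\phi$ be the normalized Dirichlet ground state of $-h^2\Delta+V$ in $B_1$, which is real and radial.

Its eigenvalue $E$ tends to $2^{-c}E_0$ from above as $h\to0$. So for small $h$ we have $E\in[E_0/2,E_0]$ and
$$h^2\|\nabla\phi\|^2=\int(E-V)\phi^2\le(1-2^{-c})E_0\le cE_0.$$
Rellich's identity, obtained from the multiplier $r\phi'+\frac n2\phi$, gives
$$h^2\int_{\partial B_1}|\phi'|^2=2h^2\|\nabla\phi\|^2-\int_{B_1}rV'\phi^2\le3cE_0.$$

Extend $\phi$ by zero and let $u=(P-E-i\varepsilon)^{-1}\phi$. By (a), $u$ stays bounded in $L^2(B_1)$ as $\varepsilon\downarrow0$. Green's formula gives $1=h^2\int_{\partial B_1}u\phi'-i\varepsilon\int u\phi$. By Cauchy–Schwarz,
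$$h^2\int_{\partial B_1}|u|^2\ge\frac{1-o(1)}{3cE_0}\qquad(\varepsilon\downarrow0).$$

For $r\ge1$, the radial $L^2$ function $u$ is a multiple of $r^{1-n/2}H^{(1)}_{n/2-1}(\lambda r)$, where $\lambda=(E+M+i\varepsilon)^{1/2}/h$. Hankel asymptotics give $u'(1)/u(1)=i\lambda+O(1)$. So for small $h$ its imaginary part is at least $(E+M)^{1/2}/(2h)$.

Pair the equation with $u$ over $B_1$ and take imaginary parts:
$$|\langle\phi,u\rangle|\ge h^2\operatorname{Im}\int_{\partial B_1}\bar u\,u'\ge(1-o(1))\frac{(E+M)^{1/2}}{6\,c\,h\,E_0}.$$
Since $E_0\le2E$, this proves (c). ∎

## 4. Proof of Theorem 2

Constants may now also depend on $c$ and the weight exponents. Put
$$k=|z|^{1/2},\qquad G=(H+k^2)^{-1},\qquad Q_k(\phi)=\int|\nabla\phi|^2+(V+k^2)|\phi|^2.$$
If $k\ge1$, the upper bounds follow from Theorem 1(b) and (1.1). In that case $\Lambda=1$, so the lower bound is trivial. Assume from now on that $k\le1$.

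### Comparison with negative energy

**Lemma 6.** For $s>0$,
$$\|\langle kx\rangle^sGf\|\lesssim\|Gf\|+k^{s-2}\|r^sf\|.$$

*Proof.* We use Agmon's weighted energy argument. Let $v=Gf$, and for $N>1$ put
$$\psi=\min\{N,\max\{1,(kr/2s)^s\}\}-1.$$
Then $0\le\psi\lesssim(kr)^s$ and $|\nabla\psi|\le k(1+\psi)/2$. Testing the equation for $v$ with $\psi^2v\in\mathcal Q$ gives
$$k^2\|\psi v\|^2\le Q_k(\psi v)=\operatorname{Re}\langle f,\psi^2v\rangle+\|v\nabla\psi\|^2\le\|\psi f\|\|\psi v\|+\frac{k^2}2\big(\|\psi v\|^2+\|v\|^2\big).$$
Hence $\|\psi v\|\le2k^{-2}\|\psi f\|+\|v\|$. Let $N\to\infty$. ∎

For $s_1,s_2>1/2$, Theorem 1(b) and (1.1) with $\kappa=k$ give
$$|\langle R_zf,g\rangle|\lesssim k^{-2}\|\langle kx\rangle^{s_2}f\|\,\|\langle kx\rangle^{s_1}g\|.\tag{4.1}$$
Apply this and Lemma 6 in the resolvent identity
$$R_z=G+(z+k^2)G^2+(z+k^2)^2GR_zG.$$
Since $|z+k^2|\le2k^2$, we obtain
$$|\langle(R_z-G)f,g\rangle|\lesssim\big(k\|Gf\|+k^{s_2-1}\|r^{s_2}f\|\big)\big(k\|Gg\|+k^{s_1-1}\|r^{s_1}g\|\big).\tag{4.2}$$

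### Dimension $n\ge3$

By decreasing the exponents we may assume $s_1+s_2=2$, so that $s_1,s_2\in(1/2,3/2)$.

Let $G_0=(-\Delta+k^2)^{-1}$. Since $V\ge0$, we have $|Gf|\le G_0|f|$ a.e. For bounded $V$ this follows from the Trotter product formula, and in general from Lemma 4.

Hardy's inequality $\|r^{-s}\phi\|\lesssim\|(-\Delta)^{s/2}\phi\|$ holds for $0\le s<n/2$. It gives
$$\|r^{-s_i}G_0\|\lesssim k^{s_i-2},\qquad \|r^{-s_1}G_0r^{-s_2}\|\lesssim\|\Delta G_0\|\le1.$$
Therefore
$$k\|Gf\|\lesssim k^{s_i-1}\|r^{s_i}f\|,\qquad |\langle Gf,g\rangle|\lesssim\|r^{s_2}f\|\|r^{s_1}g\|.$$
Since $k^{s_1+s_2-2}=1$, (4.2) yields $|\langle R_zf,g\rangle|\lesssim\|r^{s_2}f\|\|r^{s_1}g\|$. This proves (a).

### Dimension two

**Lemma 7.** Let $n=2$ and $s>1$. Then $\|\langle x\rangle^{-s}\phi\|^2\lesssim\Lambda\, Q_k(\phi)$ for all $\phi\in\mathcal Q$.

*Proof.* Let $\phi_\ell$ be the mean of $\phi$ on the circle $r=\ell$. Cauchy–Schwarz in $r$ and Poincaré's inequality on circles give
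$$|\phi_\ell-\phi_1|^2\le\frac{|\log\ell|}{2\pi}\|\nabla\phi\|^2,\qquad\int\frac{|\phi-\phi_r|^2}{r^2}\,dx\le\|\nabla\phi\|^2.\tag{4.3}$$
Since $s>1$, it follows that $\|\langle x\rangle^{-s}(\phi-\phi_1)\|\lesssim\|\nabla\phi\|$. It remains to bound $|\phi_1|^2$.

The trace theorem on a segment and Poincaré's inequality on the unit disc give
$$\int_{1/2}^1|\phi(t\omega)-\phi_1|^2dt\lesssim\|\nabla\phi\|^2$$
uniformly in unit vectors $\omega$. The planar Dirichlet integral is dilation invariant, so we may rescale this inequality and combine it with (4.3). For $T\ge1$ and a.e. $x$ in $\Omega_T=\{e^{-T}<r<e^T\}$, we obtain
$$|\phi_1|^2\lesssim\int_{1/2}^1|\phi(tx)|^2dt+T\|\nabla\phi\|^2.\tag{4.4}$$

Let $U=V+k^2$ and $T>\Lambda$. Then $\int_{\Omega_T}U\ge1/T$, so we can choose $0\le\tilde U\le U\mathbf 1_{\Omega_T}$ with $\int\tilde U=1/T$. Radial monotonicity gives $\tilde U(x)\le U(tx)$ for $t\le1$. Hence, for $1/2\le t\le1$,
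$$\int\tilde U(x)|\phi(tx)|^2dx\le4\int U|\phi|^2.$$
Multiply (4.4) by $\tilde U$ and integrate. This gives $|\phi_1|^2\lesssim TQ_k(\phi)$. Let $T\downarrow\Lambda$. ∎

Lemma 7 says that $\|\langle x\rangle^{-s}G^{1/2}\|^2\lesssim\Lambda$. Taking adjoints,
$$k\|Gf\|\le\|G^{1/2}f\|\lesssim\Lambda^{1/2}\|\langle x\rangle^sf\|.$$
This bounds $\langle Gf,g\rangle$. Since $k^{s-1}\le1\le\Lambda$, it also bounds the right side of (4.2). This proves (1.3).

For the lower bound, $z<0$ means $R_z=G$, and
$$\|\langle x\rangle^{-s}G\langle x\rangle^{-s}\|=\sup_{0\ne\phi\in\mathcal Q}\frac{\|\langle x\rangle^{-s}\phi\|^2}{Q_k(\phi)}.\tag{4.5}$$
There is nothing to prove if $\Lambda=1$. Otherwise take $1\le T<\Lambda$ and $\phi=(1-|\log r|/T)_+$. Then $Q_k(\phi)\le(4\pi+1)/T$, while $\phi\ge1/2$ on $\{|\log r|<1/2\}$. So (4.5) is $\gtrsim T$. Let $T\uparrow\Lambda$.

Finally take $s=1$ and $V=(1+r)^{-c}\mathbf 1_{B_1}$, for which $\Lambda$ stays bounded as $k\to0$. The function $\phi=(1-|\log r-T|/T)_+$ satisfies $\|\langle x\rangle^{-1}\phi\|^2\gtrsim T$, and $Q_k(\phi)\to4\pi/T$ as $k\to0$. Since $T$ is arbitrary, (4.5) is unbounded. So (1.3) fails for $s=1$. ∎

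## 5. Proof of Theorem 3

Constants may now depend on $V$. In case 2 we may assume $b\le2$. Fix $s>3/2$ and put $m=\langle x\rangle^{-s}$. For $\lambda=\xi+i\eta$ with $\eta>0$, write
$$z=\lambda^2,\qquad k=|\lambda|,\qquad\kappa=\min(k,1),\qquad R=R_z.$$
Theorems 1 and 2 give
$$(1+k)\|mRm\|\lesssim1.\tag{5.1}$$
This uses the assumption that $V$ is not a.e. zero when $n=2$. We next estimate $\partial_\lambda R=2\lambda R^2$, without perturbing from the free resolvent.

**Lemma 8.** We have
$$|\langle R^2f,g\rangle|\lesssim k^{-2}\kappa^{-2}\,\|\langle\kappa x\rangle^sf\|\,\|\langle\kappa x\rangle^sg\|.$$

*Proof.* If $|\operatorname{Im}z|>\operatorname{Re}z$, then $\|R\|\lesssim k^{-2}$ and the claim follows. So assume $|\operatorname{Im}z|\le\operatorname{Re}z$.

The constants in this proof depend only on $n,c,s$ and the constants in hypothesis 1 or 2. By Lemma 4 and density, we may therefore take $V$ regular and $f,g\in C_c^\infty$, with both weighted norms equal to $1$.

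Put $u=Rf$ and $v=Rg$. Since $V$ is bounded and $z$ is outside the spectrum, commuting weights through $R$ shows that $\langle x\rangle^Nu$ and $\langle x\rangle^Nv$ lie in $H^2$ for all $N$. This justifies the integrations by parts below.

*Step 1: weighted bounds.* By (1.1), $\|f\|_{\mathcal B}^2\lesssim1/\kappa$. In Proposition 5 we have $\mu\approx K\approx k$ and $\rho\lesssim1/\kappa$. Thus, with $L=\rho+r_0+1/\kappa\approx1/\kappa$,
$$\int_{B_\ell}(|\nabla u|^2+k^2|u|^2)\lesssim\ell/\kappa\qquad(\ell\ge L).\tag{5.2}$$
Sum over the radii $\ell=2^jL$, using $s>3/2$, $r\le\langle\kappa x\rangle/\kappa$ and $1\le k/\kappa$. This gives
$$\big\|\langle\kappa x\rangle^{-s}\big(r|\nabla u|+(1+kr)|u|\big)\big\|\lesssim\kappa^{-2}.\tag{5.3}$$

*Step 2: the potential terms.* We claim that
$$\int(V+r|V'|)|u|^2\lesssim\kappa^{-2}.\tag{5.4}$$
Identity (3.4) with $\chi=\zeta(r/L)$, together with (5.2) and (5.3), gives
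$$\int_{B_L}V|u|^2\lesssim k^2\int_{B_{3L}}|u|^2+\int|fu|\lesssim\kappa^{-2}.\tag{5.5}$$

Next use the Morawetz–Ludwig multiplier [ML], $\mathcal Mu=ru'-i\lambda ru+\frac{n-1}2u$. Integration by parts gives
$$\operatorname{Re}\int f\,\overline{\mathcal Mu}=\int\Big(\frac12+\eta r\Big)\Big|\nabla u-i\lambda\frac xru\Big|^2+(n-1)\eta^2\|u\|^2+\int\Big(\eta rV-\frac12(rV)'\Big)|u|^2.$$
The left side is $O(\kappa^{-2})$ by (5.3). Drop the nonnegative terms and use (5.5):
$$\int r|V'||u|^2\le\int_{r\ge L}V|u|^2+C\kappa^{-2}.$$
In case 1, the integral on the right is $\lesssim\int_{r\ge L}r^{-2}|u|^2\lesssim k^{-2}\le\kappa^{-2}$, by (5.2). In case 2, it is at most $b^{-1}\int r|V'||u|^2$ and can be absorbed on the left. Together with (5.5), this proves (5.4). The same bounds hold for $v$.

*Step 3: the dilation identity.* Use the bilinear pairing $(f,g)=\int fg$. For this pairing $R$ is symmetric and $D=x\cdot\nabla+n/2$ is antisymmetric. From $[H,D]=2H-2V-rV'$ we get
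$$2z\,(R^2f,g)=2z\,(u,v)=(Du,g)+(f,Dv)-2(f,v)+\big((2V+rV')u,v\big).$$
By (5.3) and (5.4), each term on the right is $O(\kappa^{-2})$. Replacing $g$ by $\bar g$ finishes the proof. ∎

**Lemma 9.** Uniformly for $0<\eta\le1/2$,
$$\int_{|\xi|\le1/2}k\,|\langle R^2f,g\rangle|\,d\xi\lesssim\|m^{-1}f\|\,\|m^{-1}g\|.$$

*Proof.* Here $k\le1$. Write $R^2=G\big(I+(z+k^2)R\big)^2G$ and expand. By (4.1) and Lemma 8,
$$|\langle R^2f,g\rangle|\lesssim\|\langle kx\rangle^sGf\|\,\|\langle kx\rangle^sGg\|.$$
By Lemma 6 and $s>3/2$,
$$k\|\langle kx\rangle^sGf\|^2\lesssim k\|Gf\|^2+\|m^{-1}f\|^2.$$
The spectral theorem, followed by (5.1) at $\lambda=i\eta$, gives
$$\int_{\mathbb R}k\|Gf\|^2d\xi\le\int_{\mathbb R}\langle(H+\eta^2+\xi^2)^{-3/2}f,f\rangle\,d\xi=2\langle(H+\eta^2)^{-1}f,f\rangle\lesssim\|m^{-1}f\|^2.$$
Apply Cauchy–Schwarz in $\xi$. ∎

We now pass to time decay, adapting the Plancherel argument of [V, LLST]. Let $u$ be the solution of the wave equation, normalized by $\mathcal E_s(0)=1$. By time reversal it suffices to treat $t\ge0$.

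*Energy inequality.* For a bounded Lipschitz weight $p>0$ with $|\nabla p|\lesssim p$,
$$\frac d{dt}\int p\big(|u_t|^2+|\nabla u|^2+(1+V)|u|^2\big)=2\operatorname{Re}\int(pu-\nabla p\cdot\nabla u)\,\bar u_t.$$
This holds for data in $D(H)\times\mathcal Q$, and in integrated form for all our data by density. Take $p=\min(\langle x\rangle^{2\sigma},N)$, apply Gronwall's inequality, and let $N\to\infty$:
$$\mathcal E_\sigma(t)\le e^{C|t-\tau|}\mathcal E_\sigma(\tau),\qquad\sigma=\pm s.\tag{5.6}$$

*Fourier transform.* Choose a smooth $\varphi(t)$ equal to $0$ for $t\le0$ and $1$ for $t\ge1$. Then
$$(\partial_t^2+H)(\varphi u)=q:=\varphi_{tt}u+2\varphi_tu_t.$$
The source $q$ is supported in $0\le t\le1$, and $\|m^{-1}q(t)\|\lesssim1$ by (5.6).

Let $\hat q(\lambda)=\int e^{i\lambda t}q(t)\,dt$. For $j=0,1$ and $0<\eta\le1/2$, the Fourier transform of $ite^{-\eta t}m\,\partial_t^j(\varphi u)$ is
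$$m\,\partial_\lambda\big((-i\lambda)^jR\hat q\big)=(-i\lambda)^jmR\,\partial_\lambda\hat q-ij\,mR\hat q+2\lambda(-i\lambda)^jmR^2\hat q.$$
By (5.1) and Plancherel's theorem, the first two terms are bounded in $L^2(d\xi;L^2)$. By Lemma 8, so is the third term on $|\xi|\ge1/2$.

On $|\xi|\le1/2$, pair the third term with a unit vector $g\in L^2$. By Lemma 9, the $L^1(d\xi)$ norm of the result is at most
$$2\int_0^1\int_{|\xi|\le1/2}k\,|\langle R^2q(\tau),mg\rangle|\,d\xi\,d\tau\lesssim1.$$
So the inverse Fourier transform of this last piece is bounded in $L^\infty(dt;L^2)$.

Thus $te^{-\eta t}m\,\partial_t^j(\varphi u)$ is bounded in $L^2(dt;L^2)+L^\infty(dt;L^2)$, uniformly in $\eta$. Letting $\eta\downarrow0$,
$$\int_T^{T+3}\big(\|mu\|^2+\|mu_t\|^2\big)dt\lesssim T^{-2}\qquad(T\ge1).$$

*Conclusion.* Pair the wave equation with $\beta(t-T)^2m^2u$, where $\beta\in C_c^\infty(0,3)$ is real and equals $1$ on $[1,2]$. Integrate by parts, and absorb the term containing $\nabla m$ using $|\nabla m|\lesssim m$. This gives
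$$\int_{T+1}^{T+2}\mathcal E_{-s}(t)\,dt\lesssim\int_T^{T+3}\big(\|mu\|^2+\|mu_t\|^2\big)dt\lesssim T^{-2}.$$
By (5.6), $\mathcal E_{-s}(T)\lesssim T^{-2}$ for $T\ge1$, and $\mathcal E_{-s}(t)\lesssim1$ for $0\le t\le1$. ∎
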